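# A short proof of the Alsmeyer–Winkler metabasin theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Winkler defined path-independent metabasins for reversible Markov chains at low temperature. Their two main theorems give four structural properties of these sets and compare them with the path-dependent metabasins used in simulations. We give a short proof of both, based on one closure property of valleys and one occupation-time bound. The proof drops one of their two hypotheses and improves their probability bounds. One clause of the first theorem is false at a single endpoint value of its parameter. We give a counterexample there and prove the clause for every other admissible value.

## 1. Previous work and what is new

The main results of Alsmeyer and Winkler [AW] are their Theorems 3.13 and 3.17. Their proof uses:

- ten statements on the geometry of valleys (1.6–1.15);
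- the Dirichlet principle and capacity estimates of Bovier, Eckhoff, Gayrard and Klein (see [BEGK]);
- a theorem from Scoppola's renormalization theory (see [Sc]), for the exit time;
- a decomposition of paths into energy records, for the exit law (Lemma 3.10).

The subject is also treated in Winkler's thesis [W]. I know of no other proof. All statement numbers and comparisons here refer to the arXiv text of [AW]; I have not checked them against the journal version or the thesis.

Exit asymptotics are classical for *cycles*, which are connected sets lying entirely below their boundary [OV, Theorem 6.23]. With more machinery they are also known for general domains [CC]. The valleys of [AW] need not be cycles, since they can contain slopes and smaller valleys above their lowest exit.

The proof below has two new ingredients.

1. **A closure property (Lemma 1).** A step out of a valley from a state $x$ always lands above the barrier between $x$ and the bottom. This replaces the geometric analysis in [AW]. It also reduces the fact that the chain reaches the bottom before leaving to a union bound over boundary edges.
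2. **A crossing argument (Lemma 5).** However the valleys are divided into two groups, some low state descends into both groups. This makes hypothesis (MB2) of [AW] unnecessary.

Apart from the Markov property, the only result we quote is the excursion formula [AF, Proposition 2.3]:

> For a finite irreducible chain with stationary law $\pi$, started at $v$, the expected number of visits to $y$ before the first return to $v$, counting time $0$, is $\pi(y)/\pi(v)$.

Three further devices are standard and are proved where they are used. They are summing a hitting estimate along the edges of a path [AKLLR], symmetry of the Green function (as in [BEGK]), and Pósa's path rotation [P].

## 2. Definitions and results

### The chain

Let $S$ be a connected graph with $n$ vertices and let $E:S\to\mathbb R$ be injective. The chain $X$ has transition matrix $p=p_\beta$ and is reversible with respect to $\pi=\pi_\beta$. It either stays put or moves along an edge. For adjacent states $x\sim y$,

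$$\big|\beta^{-1}\ln p(x,y)+(E(y)-E(x))^+\big|\le\gamma/n,\tag{1}$$

where $\gamma=\gamma_\beta\to0$ and $\beta\gamma\to\infty$. All limits are taken as $\beta\to\infty$. Multiplying the detailed balance equations along a path gives

$$\big|\beta^{-1}\ln(\pi(y)/\pi(x))+E(y)-E(x)\big|\le2\gamma\qquad(x,y\in S).\tag{2}$$

Write $\tau_x=\min\{t\ge0:X_t=x\}$.

The *height* of a path is its largest energy, endpoints included. Let $H(x,y)$ be the least height of a path from $x$ to $y$, and call a path attaining it *lowest*. In [AW] this quantity is $E(z^*(x,y))$. Put $H(x,M)=\min_{m\in M}H(x,m)$. The function $H$ is symmetric and satisfies $H(x,z)\le\max\{H(x,y),H(y,z)\}$. Hence

$$H(x,y)<H(y,z)\quad\Longrightarrow\quad H(x,z)=H(y,z).\tag{3}$$

### Valleys

We recall Definitions 1.4 and 1.5 of [AW]. Let $M_1$ be the set of local minima. For $m\in M_j$ put $h_j(m)=H(m,M_j\setminus\{m\})$. The set $M_{j+1}$ is obtained from $M_j$ by deleting one minimum of least activation energy $h_j(m)-E(m)$. This is Scoppola's rule, in the form used in the proof of [AW, Lemma 2.14].

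The *core* of $m\in M_j$, written $V^{(j)}_<(m)$ in [AW], is

$$C_j(m)=\{x:H(x,m)<H(x,M_j\setminus\{m\})\}=\{x:H(x,m)<h_j(m)\}.$$

The two descriptions agree by (3). The set $A_j(m)$ of states *attracted* by $m$ consists of those $x$ for which

- $H(x,m)=H(x,M_j)$, and
- every path from $x$ to $M_j\setminus\{m\}$ of height at most $H(x,m)$ meets $C_j(m)$.

By loop erasure it does not matter whether paths are required to be self-avoiding. Clearly $m\in C_j(m)\subseteq A_j(m)$.

The valleys of level 1 are the sets $V_1(m)=A_1(m)$, and $m$ is called the *bottom*. For $j>1$ and $m\in M_j$, the valley $V_j(m)$ with bottom $m$ is the union of

- all level-$(j-1)$ valleys whose bottom lies in $A_j(m)$, and
- all states of $A_j(m)$ that lie in no level-$(j-1)$ valley.

A valley whose bottom lies in no $A_j(m)$ is carried over to level $j$ unchanged.

Fix a level $i<|M_1|$. Let $B$ be its set of bottoms, so $|B|\ge2$, and let $N$ be the set of states in no valley. For $m\in B$ write $V(m)=V_j(m)$ and $C(m)=C_j(m)$, where $j=j(m)\le i$ is the last level with $m\in M_j$. For $u\in N$ put $V(u)=C(u)=\{u\}$.

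The elements of $B\cup N$ are the *metastates*. By Lemma 1 the sets $V(u)$ partition $S$. Let $\sigma_0=0$, let $\sigma_1<\sigma_2<\cdots$ be the times at which $X$ changes cell, and define $Y_k$ by $X_{\sigma_k}\in V(Y_k)$.

Let $s_m$ be the lowest state in the outer boundary $\partial V(m)$. The *depth* of $V(m)$ is $d(m)=E(s_m)-E(m)$. With maxima over distinct $m,m'\in B$, put

$$E_0=\max H(m,m'),\qquad \varepsilon_*=\max\big(H(m,m')-E(s_m)\big).$$

In [AW] the cells are called *metabasins of order* $\varepsilon>0$ if two conditions hold. The first, (MB1), is $\varepsilon\ge\varepsilon_*$. The second, (MB2), asks for certain unimodal paths from each valley to two others. We never use (MB2).

Our error term is $\rho=n^3e^{-\beta(\kappa-3\gamma)}\to0$, where

$$\kappa=\min\{E(y)-H(x,m):\ m\in B,\ x\in V(m),\ y\in\partial V(m),\ E(y)>H(x,m)\}>0.$$

### The first theorem

For $a,b\in B$, let $q(a,b)$ be the probability, starting from $a$, that the first valley entered after leaving $V(a)$ is $V(b)$. There are *reciprocating jumps of order* $\varepsilon$ if some nonempty $F\subsetneq B$ has the following property: for each $a\in F$ there is $a'\in F$ with

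$$\lim\beta^{-1}\big(\ln q(a,a')-\ln q(a,b)\big)\ge\varepsilon\qquad\text{for all }b\in B\setminus F.$$

**Theorem A.** *Let $m\in B$ and $x\in V(m)$.*

1. *(Independence of the entrance point.) The laws of $(Y_k)_{k\ge0}$ under $\mathbb P_x$ and $\mathbb P_m$ differ by at most $\rho$ on every event. Moreover,*
$$\mathbb P_m(Y_1=y)=e^{-\beta(E(y)-E(s_m)+o(1))}\qquad(y\in\partial V(m)).$$
2. *There are no reciprocating jumps of any order $\varepsilon>\varepsilon_*$.*
3. *(Residence time.) $\beta^{-1}\ln\mathbb E_x\sigma_1\to d(m)$. For a starting point in $N$ the limit is $0$.*
4. *(Trap model.) $E_0-\varepsilon_*\le E(s_m)\le H(m,m')\le E_0$ for all $m'\in B\setminus\{m\}$.*

This is Theorem 3.13 of [AW], whose verbal clauses are made precise there by Proposition 3.4, Definition 3.7, Theorem 2.12 and Property 4. There is one exception: [AW] also assert part 2 for $\varepsilon=\varepsilon_*$. That case is false in general, even under (MB2), as Section 6 shows.

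### The second theorem

Fix $K\ge1$. A time $1\le t\le\sigma_K$ is a *cut time* if $\{X_0,\dots,X_{t-1}\}$ and $\{X_t,\dots,X_{\sigma_K}\}$ are disjoint. The cut times split the trajectory into pieces with disjoint ranges. These ranges are the *path-dependent metabasins*. Let $\mathcal V(x)$ be the one containing $x$, or $\emptyset$ if $x$ is not visited. Put

$$\Omega_k=\{\mathcal V(Y_j)\subseteq V(Y_j)\text{ for all }0\le j<k\}.$$

We need two of the connectivity parameters of [AW]:

$$\eta_2=\min_{m\in B}\#\{y\in\partial V(m):E(y)\le E(s_m)+\varepsilon\},$$

$$\eta_3=\min_{u\in N}\#\{v\in B\cup N:\ p(u,x)>0\text{ and }E(x)\le E(u)+\varepsilon\text{ for some }x\in V(v)\}.$$

Since $p(u,u)>0$ in [AW], the second count includes $v=u$. Excluding it would only strengthen the hypothesis of (c) below.

**Theorem B.** *Let $\varepsilon\ge\varepsilon_*$, $u\in B\cup N$ and $0\le k<K$.*

- *(a) $\mathbb P_u\big(C(Y_k)\subseteq\mathcal V(Y_k)\big)\ge1-2n\rho$.*
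- *(b) If $\eta_2\ge2$, then $\mathbb P_u(\Omega_k)\ge1-k\big(1-e^{-\beta(K\varepsilon+o(1))}\big)$.*
- *(c) If $\eta_2\wedge\eta_3\ge K$, then $\mathbb P_u(\Omega_K)\ge e^{-\beta(K\varepsilon+o(1))}$.*

Theorem 3.17 of [AW] has a larger error in (a), and $2K\varepsilon$ in place of $K\varepsilon$ in (b) and (c). Section 6 derives their bounds from ours.

## 3. Geometry

Call $W\subseteq S$ ***$a$-closed*** if

$$x\in W,\quad y\sim x,\quad E(y)\le H(x,a)\qquad\Longrightarrow\qquad y\in W.$$

*A nonempty $a$-closed set contains $a$.* To see this, choose $x\in W$ minimizing $H(x,a)$ and follow a lowest path from $x$ to $a$. Every energy on the path is at most $\min_{z\in W}H(z,a)$, so the path cannot leave $W$.

**Lemma 1.** *At each level $j$ the valleys are disjoint. A valley with bottom $a$ is $a$-closed, and its states satisfy $H(x,a)\le H(x,M_j)$.*

*Proof.* We use induction on $j$ and write $A(m)=A_j(m)$.

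*Step 1: $A(m)$ is $m$-closed.* Let $x\in A(m)$, $y\sim x$ and $E(y)\le H(x,m)$. Then $H(y,m)\le H(x,m)$. If $x\in C_j(m)$, it follows that $y\in C_j(m)\subseteq A(m)$.

Otherwise, let $\omega$ be any path from $y$ to some $m'\in M_j\setminus\{m\}$ of height at most $H(y,m)$. Prefixing $x$ gives a path of height at most $H(x,m)$. So $\omega$ meets $C_j(m)$, say at $z$. Since $H(z,m)<H(z,m')$, we can redirect $\omega$ from $z$ to $m$ without raising its height. Its height is therefore at least $H(y,m)$. This verifies both conditions for $y\in A(m)$.

*Step 2: the valleys are disjoint and $A(m)\subseteq V_j(m)$.* Suppose that $W$ is $a$-closed and that $H(\cdot,a)\le H(\cdot,M_j)$ on $W$. By Step 1, $W\cap A(m)$ is then $a$-closed, so

$$W\cap A(m)\ne\emptyset\quad\Longrightarrow\quad a\in A(m).\tag{4}$$

For $m'\in M_j\setminus\{m\}$ we have $H(m',m)>E(m')=H(m',M_j)$, so $m'\notin A(m)$. Thus (4) with $W=A(m')$ shows that the sets $A(m)$ are disjoint. This proves the lemma for $j=1$, and it shows that the construction preserves disjointness.

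For $j>1$, apply (4) to the valleys of level $j-1$. Each one that meets $A(m)$ is absorbed into $V_j(m)$, so $A(m)\subseteq V_j(m)$.

*Step 3: the induction step.* Valleys that are carried over keep both properties. Now let $x\in V_j(m)$. If $x\in A(m)$, both properties hold at $x$ by Steps 1 and 2. Otherwise $x$ lies in an absorbed valley with bottom $a\in A(m)$. It suffices to show that $H(x,m)\le H(x,a)$, because both properties at $x$ are then inherited from that valley.

Suppose that $H(x,a)<H(x,m)$, and take a lowest path from $a$ to $x$. By (3), every state $z$ on it has $H(z,m)=H(x,m)$, which exceeds all energies on the path. Since $A(m)$ is $m$-closed and contains $a$, it contains the whole path. This contradicts $x\notin A(m)$. ∎

At our fixed level, Lemma 1 says that

$$x\in V(m),\quad y\notin V(m),\quad x\sim y\qquad\Longrightarrow\qquad E(y)>H(x,m)\ge E(x).\tag{5}$$

So every step out of a valley is uphill. Consequently a descending path never leaves a valley, no two valleys are adjacent, and $\partial V(m)\subseteq N$. Every local minimum lies in a valley, so every state has a descending path, possibly of length zero, into a valley.

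For $y\in\partial V(m)$ and $j=j(m)$ we also have

$$H(y,m)=E(y)\ge E(s_m)=h_j(m).\tag{6}$$

The first equality follows from (5). For the last, $s_m\notin C(m)$ gives $E(s_m)\ge h_j(m)$. The reverse inequality holds because every path from $m$ to $M_j\setminus\{m\}$ crosses $\partial V(m)$.

**Proof of Theorem A(4).** Every path from $m$ to $m'$ crosses $\partial V(m)$, so $E(s_m)\le H(m,m')\le E_0$. Choose $a,b\in B$ with $H(a,b)=E_0$. Then

$$E_0\le\max\{H(a,m),H(m,b)\}\le E(s_m)+\varepsilon_*.\qquad∎$$

The next lemma is the only place where the deletion rule is used.

**Lemma 2.** *For $m\in B$ and $y\in V(m)$ there is $z\notin V(m)$ with $H(y,z)\le E(y)+d(m)$.*

*Proof.* The numbers $D_t=\min_{a\in M_t}(h_t(a)-E(a))$ are positive and nondecreasing in $t$. We claim that for each $t\le i$ there is $a\in M_t$ with

$$E(a)\le E(y),\qquad H(y,a)\le E(y)+D_t.$$

For $t=1$, descend from $y$ to a local minimum. In passing from $t$ to $t+1$, keep $a$ unless it is deleted. If it is deleted, choose $b\in M_{t+1}$ with $H(a,b)=E(a)+D_t$. Since $H(a,b)\ge h_t(b)\ge E(b)+D_t$, we get $E(b)\le E(a)$. Also $H(y,b)\le\max\{H(y,a),H(a,b)\}\le E(y)+D_t$. So $b$ can replace $a$.

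Now take $t=j(m)$, so that $D_t\le d(m)$ by (6). If $a\ne m$, take $z=a$. If $a=m$, take $z=s_m$ and use $H(m,s_m)=E(m)+d(m)\le E(y)+d(m)$. ∎

## 4. Inside a valley

Let $L_y(x,z)$ be the expected number of visits to $y$ strictly before $\tau_z$, starting from $x$.

**Lemma 3.** *For all $x,y,z\in S$,*

$$\mathbb P_x(\tau_y<\tau_z)\le L_y(x,z)\le n\,e^{\beta(H(x,z)-E(y)+3\gamma)}.$$

*Proof.* The first inequality is clear. Let $u\sim v$. In the excursion formula at $v$, keep only the excursions whose first step is to $u$. This gives $p(v,u)L_y(u,v)\le\pi(y)/\pi(v)$. By (1) and (2),

$$L_y(u,v)\le e^{\beta(\max\{E(u),E(v)\}-E(y)+3\gamma)}.$$

The strong Markov property gives $L_y(x,z)\le L_y(x,v)+L_y(v,z)$ for every $v$. Now sum along a lowest self-avoiding path from $x$ to $z$. ∎

**Lemma 4.** *Let $m\in B$. Then $\mathbb P_x(\sigma_1<\tau_m)\le\rho$ for $x\in V(m)$, and $\mathbb P_m(\sigma_1<\tau_x)\le\rho$ for $x\in C(m)$.*

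*Proof.* Suppose the chain leaves $V(m)$ along an edge $x'\to y$ before reaching $m$. Then, after its first visit to $x'$, it reaches $y$ before $m$. By Lemma 3 and (5), this has probability at most

$$\mathbb P_{x'}(\tau_y<\tau_m)\le ne^{-\beta(\kappa-3\gamma)}.$$

There are at most $n^2$ such edges, which gives the first bound.

If $x\in C(m)$ and $y\in\partial V(m)$, then $E(y)>H(x,m)$ by (6). So Lemma 3 gives $\mathbb P_m(\tau_y<\tau_x)\le ne^{-\beta(\kappa-3\gamma)}$. Sum over $y$. ∎

**Proof of Theorem A(1).** Under $\mathbb P_x$, and conditionally on $\tau_m<\sigma_1$, the sequence $(Y_k)$ has exactly its $\mathbb P_m$-law. So the first assertion follows from Lemma 4.

For $x,x'\in V(m)$, let $G(x,x')$ be the expected number of visits to $x'$ before $\sigma_1$, starting from $x$. Reversing paths and then using the strong Markov property gives

$$\pi(m)G(m,x)=\pi(x)G(x,m)=\pi(x)\,\mathbb P_x(\tau_m<\sigma_1)\,G(m,m).$$

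By detailed balance, for $y\in\partial V(m)$,

$$\mathbb P_m(Y_1=y)=\sum_{x\in V(m)}G(m,x)p(x,y)=G(m,m)\frac{\pi(y)}{\pi(m)}\sum_{x\in V(m)}p(y,x)\,\mathbb P_x(\tau_m<\sigma_1).$$

The steps from $y$ into $V(m)$ are downhill, so the last sum lies between $(1-\rho)e^{-\beta\gamma}$ and $1$. By (2),

$$\mathbb P_m(Y_1=y)=G(m,m)\,e^{-\beta(E(y)-E(m)+o(1))}.$$

These probabilities sum to $1$, so

$$G(m,m)=e^{\beta(d(m)+o(1))}.\tag{7}$$

Substituting back gives the exit law. ∎

**Proof of Theorem A(3).** For $y\in V(m)$, take $z$ from Lemma 2. By Lemma 3,

$$G(x,y)\le G(y,y)\le L_y(y,z)\le ne^{\beta(d(m)+3\gamma)}.$$

Together with Lemma 4 this gives

$$(1-\rho)\,G(m,m)\le\mathbb E_x\sigma_1=\sum_{y\in V(m)}G(x,y)\le n^2e^{\beta(d(m)+3\gamma)}.$$

Now use (7). A state in $N$ has a lower neighbour, so its mean holding time lies between $1$ and $e^{\beta\gamma}$. ∎

## 5. Between valleys

Call two distinct metastates *adjacent* if an edge joins their cells. A *walk* is a sequence of successively adjacent metastates. Put $\ell(u)=E(u)$ for $u\in N$ and $\ell(m)=E(s_m)$ for $m\in B$.

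A step $u\to v$ has *cost* $(\ell(v)-\ell(u))^+$, and the cost of a walk is the sum over its steps. Entering a valley costs nothing. A closed walk has the same cost as its reversal, because its total ascent equals its total descent.

For every fixed walk $u_0,\dots,u_r$ of cost $c$ and every $x\in V(u_0)$,

$$\mathbb P_x(Y_1=u_1,\dots,Y_r=u_r)\ge e^{-\beta(c+o(1))}.\tag{8}$$

For one step from $N$ this follows from (1). For one step from $m\in B$ it follows from $\mathbb P_x(Y_1=y)\ge(1-\rho)\mathbb P_m(Y_1=y)$ and Theorem A(1). The strong Markov property gives the general case.

**Lemma 5.** *For every nonempty $F\subsetneq B$ there is a walk of cost at most $\varepsilon_*$ from some $a\in F$ to some $b\in B\setminus F$ whose intermediate metastates all lie in $N$.*

*Proof.* Let $U$ be the set of states with a descending path into a valley whose bottom is in $F$. Define $U'$ in the same way for $B\setminus F$. Then $U\cup U'=S$.

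Take a path of height at most $E_0$ from $F$ to $B\setminus F$. It starts in $U$ and ends in $U'$, so it contains adjacent states $x\in U$ and $y\in U'$. The higher of the two, call it $z$, lies in $U\cap U'$. Descending paths cannot leave a valley, so $z\in N$.

Follow the two descents from $z$ until they first enter a valley. These valleys are $V(a)$ with $a\in F$ and $V(b)$ with $b\notin F$. Reverse the first descent and append the second. Along the resulting walk, $\ell$ rises from $E(s_a)$ to $E(z)$ and then never rises again. By Theorem A(4), its cost is $E(z)-E(s_a)\le E_0-E(s_a)\le\varepsilon_*$. ∎

**Proof of Theorem A(2).** Given $F$, take $a$ and $b$ from Lemma 5. By (8), $q(a,b)\ge e^{-\beta(\varepsilon_*+o(1))}$. Since $q(a,a')\le1$ for every $a'$,

$$\limsup\beta^{-1}\big(\ln q(a,a')-\ln q(a,b)\big)\le\varepsilon_*<\varepsilon.\qquad∎$$

**Proof of Theorem B(a).** Condition on the trajectory up to time $\sigma_k$. If $Y_k\in N$, the inclusion is trivial, so let $Y_k=m\in B$. Consider the event that, before leaving $V(m)$, the chain reaches $m$ and then, for each $x\in C(m)\setminus\{m\}$, visits $x$ and afterwards returns to $m$.

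By Lemma 4 and a union bound, this event fails with probability at most $\rho+2(|C(m)|-1)\rho\le2n\rho$. No cut time separates two visits to $m$, and $\sigma_{k+1}\le\sigma_K$. So on this event $C(m)\subseteq\mathcal V(m)$. ∎

Parts (b) and (c) use two observations. Call a step *cheap* if it costs at most $\varepsilon$.

**(i)** *If each of $Y_0,\dots,Y_{k-1}$ occurs only once in $Y_0,\dots,Y_K$, where $k\le K$, then $\Omega_k$ holds.* Indeed, $\sigma_1,\dots,\sigma_k$ are then cut times, and for $j<k$ the cell $V(Y_j)$ is visited only during $[\sigma_j,\sigma_{j+1})$.

**(ii)** *From every metastate $u$, a self-avoiding walk of cheap steps leads to some $m\in B\setminus\{u\}$.* If $u\in N$, descend until a valley is entered. If $u\in B$, apply Lemma 5 with $F=\{u\}$ and erase loops.

**Proof of Theorem B(b).** From any metastate $v$, follow (ii) to some $m\ne v$. Since $\eta_2\ge2$, there is a cheap step $m\to w$ with $w\ne v$. Continue with $w,m,w,m,\dots$. This walk has only cheap steps and never returns to $v$.

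Apply (8) to its first $K$ steps. It follows that, whatever the trajectory up to $\sigma_j$, the metastate $Y_j$ is not revisited in the next $K$ steps with probability at least $e^{-\beta(K\varepsilon+o(1))}$. Take a union bound over $j<k$ and use (i). ∎

**Proof of Theorem B(c).** By (i) and (8), it suffices to find a self-avoiding walk from $u$ with $K$ steps and cost at most $K\varepsilon$. By hypothesis, each element of $B$ has at least $K$ cheap successors, and each element of $N$ has at least $K-1$.

Extend the walk from (ii) by cheap steps to unvisited metastates for as long as possible. Call the result $u_0,\dots,u_t$. If $t\ge K$, its first $K$ steps suffice.

Otherwise, all cheap successors of $u_t$ are among the $t\le K-1$ earlier metastates. This forces $u_t\in N$ and $t=K-1$, and every earlier metastate is a cheap successor of $u_t$. By (ii), $u_j\in B$ for some $1\le j<t$. Since $u_j$ has at least $K$ cheap successors, one of them, $w$, is off the walk. Then

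$$u_0,\dots,u_{j-1},\ u_t,u_{t-1},\dots,u_j,\ w$$

is a self-avoiding walk with $K$ steps.

The closed walk $u_{j-1},u_j,\dots,u_t,u_{j-1}$ has $K-j+1$ cheap steps, and its first step costs nothing. Its reversal therefore costs at most $(K-j)\varepsilon$. That reversal contains the segment $u_{j-1},u_t,\dots,u_j$ of the new walk. So the new walk costs at most $(j-1)\varepsilon+(K-j)\varepsilon+\varepsilon=K\varepsilon$. ∎

This completes the proofs of Theorems A and B.

## 6. Comparison with the printed statements

### Theorem B implies Theorem 3.17 of [AW]

For $\varepsilon>0$ and large $\beta$, the three lower bounds in [AW] are

- (a′) $1-\big(\max_{m\in B}|C(m)|+2\big)\delta_{\max}$;
- (b′) $1-k(\delta_{\max}+1-\delta)$, for $0<\delta\le(\eta e^{-2\beta\varepsilon})^K$;
- (c′) $[\eta_2\wedge\eta_3]_K\,(1-\delta_{\max})^{K-1}e^{-2K\varepsilon\beta}$, if $\eta_2\wedge\eta_3\ge K$.

Here $[\,\cdot\,]_K$ is the falling factorial and $\eta=\eta_1\wedge(\eta_2-1)-1$, where $\eta_1$ is a third connectivity parameter. In (b′), $\eta$ is understood to be positive (see the final remark), which forces $\eta_2\ge3$.

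The error term of [AW] is

$$\delta_{\max}=\max_{m\in B}\ \max_{x\in V(m)}\sum_{y\in\partial V(m)}\tilde f(x,m,y).$$

It is built from $f(x,y,z)=c_\beta\,e^{-\beta(H(x,z)-H(x,y)-7\gamma)}$, with an explicit prefactor $1\le c_\beta=O(1)$, by

$$\tilde f(x,m,y)=\begin{cases}f(x,m,y)&\text{if }H(x,y)>H(x,m),\\[2pt] \displaystyle\sum_{z:\,E(z)>H(x,y)}f(x,y,z)+\sum_{z\in C(m)}f(z,m,y)&\text{otherwise.}\end{cases}$$

Every term decays exponentially. For the last sum this follows from (3) and (6). Hence $\delta_{\max}\to0$.

If $(m,x,y)$ attains $\kappa$, then (3) and (6) give $H(x,y)=E(y)>H(x,m)$. Therefore

$$\delta_{\max}\ge e^{-\beta(\kappa-7\gamma)}=n^{-3}e^{4\beta\gamma}\rho.$$

Since $\beta\gamma\to\infty$, we have $2n\rho=o(\delta_{\max})$, so (a) implies (a′). Since $\varepsilon>0$, the quantity $e^{-\beta(K\varepsilon+o(1))}$ eventually exceeds any constant multiple of $e^{-2K\varepsilon\beta}$. So (b) and (c) imply (b′) and (c′).

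For $k\ge2$ and large $\beta$, the bounds in both (b) and (b′) are negative. The content of that clause is the case $k=1$.

### The endpoint in Theorem 3.13(2) of [AW] fails

Take two adjacent states $s,t$ with $E(s)=10$ and $E(t)=11$. Attach leaves $a_1,a_2,a_3$ to $s$ and leaves $b_1,b_2,b_3$ to $t$, with energies $1,\dots,6$. On edges put $p(x,y)=\frac18e^{-\beta(E(y)-E(x))^+}$. Then (1) holds with $\gamma=\beta^{-1/2}+8\beta^{-1}\ln8$.

At level 1 the valleys are the six leaves, and $\varepsilon_*=1$. The exit state of each leaf descends directly to two other leaves, so (MB2) holds. The cells are therefore metabasins of order 1 in the sense of [AW].

From $s$ the chain $Y$ moves to $t$ with probability $\theta=e^{-\beta}/(3+e^{-\beta})$. From $t$ it moves to each neighbour with probability $1/4$. Hence

$$q(a_k,b_l)=\frac{\theta}{4-\theta}\sim\frac{e^{-\beta}}{12},\qquad q(a_k,a_k)\to\frac13.$$

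So $F=\{a_1,a_2,a_3\}$ exhibits reciprocating jumps of order 1, and the strict inequality in Theorem A(2) cannot be relaxed. The printed clause becomes correct if the inequality in either (MB1) or Definition 3.7 is made strict.

**Remark.** The positivity of $\eta$ in (b′) is also necessary. Take a star whose centre $u$ lies above its three leaves, so that $\eta=-1$. With $K=2$ we have $Y_2=Y_0$ and hence $\mathbb P_u(\Omega_1)=0$. The formal bound $e^{-4\beta\varepsilon}-\delta_{\max}$, however, is eventually positive when $\varepsilon$ is small.
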